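\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,lscape}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\Hs}{\widehat H}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dg}{\ \dagger}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The calculus of a Dynkin preprojective algebra]{The Hochschild calculus of a Dynkin preprojective algebra from its grading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By \cite{DGT}, the Hochschild cohomology and homology of an algebra carry a calculus: a cup product, a bracket, contractions, Lie derivatives and the Connes differential. For preprojective algebras of Dynkin quivers in characteristic zero, Eu \cite{Eu3} listed these operations in three tables, computing the entries one at a time. In this paper we obtain all of them from a few closed formulas, which have one short proof for all Dynkin types.

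The graded (co)homology spaces were found in \cite{EE}, and the cup product in \cite{ES} (type $A$) and \cite{Eu2} (types $D$, $E$). Eu and Schedler \cite{EuS} later explained the duality and the Batalin-Vilkovisky (BV) structure by extending the calculus to stable Hochschild (co)homology, and simplified the description of the preprojective case. BV structures for more general Frobenius algebras are constructed in \cite{LZZ,V}. We use no result of \cite{Eu3,EuS,LZZ,V}. The closed formulas need only the Schofield resolution, the degree ranges of \cite{EE} and the axioms of a calculus. The products of \cite{ES,Eu2} enter at the very end, to write the answer in their bases.

First, we realize the duality as contraction with a homology class. This takes one differential of the resolution and no comparison map to the bar complex. Next, we note that each internal degree occurs in only two adjacent cohomological degrees. Once the periodicity class is inverted, this splits the cohomology as $N\oplus\theta N$, where $\theta$ is the Euler derivation, and determines the Connes differential. The main step is that $N$ is a subalgebra with zero bracket. The reason is that there is one BV operator for each period, and all of them must give the same bracket. The remaining operations then take one line each.

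Fifteen entries of the tables in the arXiv version of \cite{Eu3} are incorrect as printed. We prove the tables with these entries corrected; see Remark \ref{errata}.

\smallskip
\noindent\textbf{Acknowledgement of sources.} Computing the Connes differential from the Cartan identity for $\theta$ is the method of \cite{Eu3}, and goes back to \cite{Go}. The Euler class is also used to study brackets in \cite{Mu}. Passing from a duality to a BV identity is due to Ginzburg \cite{G}; see also \cite{La}. Lemma \ref{duality} is a version of the duality in \cite{Eu3,EuS}, proved by dimension shifting as in \cite{BE}. The separation of the degree ranges was used in \cite{EE} to find cyclic homology. That the BV operator depends on the period is remarked in \cite{Eu3}; here this remark replaces the computations.

\section{Preliminaries}

\subsection{The preprojective algebra}
Let $Q$ be a quiver of type $ADE$ with Coxeter number $h$, and let $\bar Q=Q\cup Q^*$ be its double. Put $\epsilon_a=1$ for $a\in Q$ and $\epsilon_a=-1$ for $a\in Q^*$, and
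\[
A=\mathbb C\bar Q\Big/\Big(\sum_{a\in\bar Q}\epsilon_aaa^*\Big).
\]
Any field of characteristic zero may replace $\mathbb C$. We leave out the trivial case $Q=A_1$, so $h\geq3$. Let $R$ be the span of the vertex idempotents $e_i$, and $V$ the span of the arrows of $\bar Q$. The algebra $A$ is Frobenius, so $A^e=A\otimes A^{op}$ is self-injective.

\subsection{Graded spaces}
Path length grades $A$ and its (co)homology. We call this grading \emph{internal}, write $M(d)$ for the part of internal degree $d$, and let $M[n]$ be $M$ with internal degrees raised by $n$. The \emph{weight} $w(x)$ is half the internal degree of $x$. The cohomological degree of $a$ is $|a|$. Elements in formulas are homogeneous for both gradings.

\subsection{The Schofield resolution}
As recalled in \cite[Section 4.1]{EE}, $A$ has a resolution $P_\bullet$ by finitely generated graded projective bimodules with $P_{i+6}=P_i[2h]$, and $d_{i+6}=d_i$ for $i\ge1$. It begins with
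\[
P_0=A\otimes_RA,\qquad P_1=A\otimes_RV\otimes_RA,\qquad P_2=A\otimes_RA[2],
\]
and the only differential we need is
\begin{equation}\label{d2}
d_2(1\otimes1)=\sum_{a\in\bar Q}\epsilon_a(a\otimes a^*\otimes1+1\otimes a\otimes a^*).
\end{equation}

\section{Hochschild cohomology and homology}

\begin{theorem}[\cite{EE}]\label{additive}
There are graded spaces $U$, in degrees $2\le d\le h-1$, and $K,L,Y$, in degree $0$, such that $\dim U(2)=1$ and
\begin{gather*}
HH^0(A)=U[-2]\oplus L[h-2],\qquad HH^1(A)=U[-2],\\
HH^2(A)=K[-2],\qquad HH^3(A)=K^*[-2],\qquad HH^4(A)=U^*[-2],\\
HH^5(A)=U^*[-2]\oplus Y^*[-h-2],\qquad HH^6(A)=U[-2h-2]\oplus Y[-h-2].
\end{gather*}
Moreover, $HH_0(A)=R$.
\end{theorem}

Let $u\in HH^6(A)(-2h)$ be the class of $P_6=P_0[2h]\to A$. The shift $P_{i+6}\to P_i$ lifts $u$. Hence multiplication by $u$ from $HH^i(A)$ to $HH^{i+6}(A)$ is bijective for $i\geq1$ and surjective for $i=0$. Put
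\[
\Hs=HH^\bullet(A)[u^{-1}].
\]
Then $\Hs^i=HH^i(A)$ for $i\geq1$, and $\Hs^0$ is a quotient of $HH^0(A)$. By Theorem \ref{additive}, $\Hs$ is the direct sum of the following four blocks and their multiples by $u^s$, $s\in\mathbb Z$:
\[
\begin{array}{c|cccc}
\text{cohomological degrees}&0,\,1&2,\,3&4,\,5&5,\,6\\\hline
\text{internal degrees}&[0,h-3]&-2&[-h-1,-4]&-h-2
\end{array}
\]
The four ranges are disjoint and lie among the $2h$ integers from $-h-2$ to $h-3$. So they are disjoint modulo $2h$, and
\begin{equation}\label{two}
\text{each $\Hs(d)$ lies in two adjacent cohomological degrees.}
\end{equation}
Let $N$ be the sum of the lower parts of all blocks, and $N'$ the sum of the upper parts. Then $\Hs=N\oplus N'$, both summands are stable under $u^{\pm1}$, and $1\in N$.

Let $\theta\in HH^1(A)(0)$ be the class of the derivation $y\mapsto w(y)y$. It equals the class $\theta_0$ of \cite{Eu2,Eu3}, which counts the starred arrows in a path. Indeed, $Q$ is a tree, so the two derivations differ by the commutator with an element of $R$.

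\begin{notation}\label{bases}
The following is needed only for the tables. We take the bases of \cite{ES,Eu2}, named and normalized as in \cite{Eu3}. The lower and upper parts of the four blocks have the bases
\[
(z_k,\theta_k),\qquad(f_k,h_k),\qquad(\zeta_k,\psi_k),\qquad(\ve_k,u\omega_k).
\]
Here $z_k$ is central of degree $k$, $z_0=1$, and $\theta_k=\theta z_k$. The classes $\zeta_k$ and $\psi_k=\theta\zeta_k$ have degree $-4-k$. The $\omega_k$ lie in $L[h-2]\subset HH^0(A)$; in products with positive degree classes an element of $L$ counts only through its image in $Y$. Multiplication by $\theta$ is called $\alpha$ in the second block and $\beta$ in the fourth.

The products $z_kz_l$ are those of the center, and $z_k\zeta_l$ is given by the dual action on $U^*$. With $q=h-3$ and $p=q/2$, the other products found in \cite{ES,Eu2} are
\begin{equation}\label{products}
\begin{gathered}
z_kf_l=\delta_{k0}f_l,\qquad z_k\ve_l=\delta_{k0}\ve_l,\qquad f_k\ve_l=\zeta_k\ve_l=0,\\
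f_kf_l=(M_\alpha)_{kl}\zeta_0,\qquad \ve_k\ve_l=-(M_\beta)_{kl}u\zeta_0,\\
f_k\zeta_l=\delta_{lq}(k+1)uz_q,\qquad \zeta_k\zeta_l=\delta_{kq}\delta_{lq}uf_p,\\
f_kh_l=\omega_k\ve_l=\delta_{kl}\psi_0,\qquad h_k\zeta_l=\delta_{kp}\delta_{lq}u\theta_q,
\end{gathered}
\end{equation}
where $M_\alpha$, $M_\beta$ are the matrices of $\alpha$, $\beta$. The index $q$ occurs only for $Q=A_n$ with $n$ even.
\end{notation}

\section{The calculus structure}

We use the signs of \cite{Eu3}. By \cite{DGT}, the contractions $\iota_a$ make $HH_\bullet(A)$ a module over the graded commutative algebra $HH^\bullet(A)$. They are related to the Connes differential $B$, the Lie derivatives and the Gerstenhaber bracket by
\begin{align}
\Lie_a&=B\iota_a-(-1)^{|a|}\iota_aB,\label{cartan}\\
\iota_{[a,b]}&=\iota_a\Lie_b-(-1)^{|a|(|b|+1)}\Lie_b\iota_a.\label{bracket}
\end{align}
All operations respect the internal grading. We record the bracket in the form
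\[
\{a,b\}=(-1)^{|a|+1}[a,b],
\]
since this is the expression that \cite{Eu3} computes and tabulates. It satisfies $\{b,a\}=(-1)^{|a||b|}\{a,b\}$.

The Lie derivative along a derivation $D$ sends a chain $(a_0,\dots,a_n)$ to $\sum_i(a_0,\dots,Da_i,\dots,a_n)$. So $\Lie_\theta$ is multiplication by the weight, and
\begin{equation}\label{euler}
B\iota_\theta x+\iota_\theta Bx=w(x)x\qquad\text{for }x\in HH_\bullet(A).
\end{equation}

\section{Results about the calculus structure}

In parts (4) and (5) below, the subscript of $\Lie$ and the arguments of the bracket are any classes of $HH^\bullet(A)$ with the indicated images in $\Hs$.

\begin{theorem}\label{main}
\begin{enumerate}
\item $N$ is a subalgebra of $\Hs$, and multiplication by $\theta$ is a bijection $N\to N'$. Thus $\Hs=N\oplus\theta N$.
\item There are maps $\pi:\Hs^i(d)\to HH_{2-i}(A)(d+2)$, bijective for $i\le1$ and injective for $i=2$, such that
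\[
\iota_a\pi(c)=\pi(ac)\qquad\text{for }a\in HH^\bullet(A),\ c\in\Hs.
\]
They are unique up to a common scalar.
\item For $b\in N$, we have $B\pi(b)=0$ and $B\pi(\theta b)=(w(b)+1)\pi(b)$.
\item For $a,b\in N$, the following hold in $\Hs$:
\begin{align*}
\{a,b\}&=0,&\{a,\theta b\}&=(-1)^{|a|}w(a)\,ab,\\
\{\theta a,b\}&=w(b)\,ab,&\{\theta a,\theta b\}&=(-1)^{|a|}(w(b)-w(a))\,\theta ab.
\end{align*}
\item For $a,b\in N$,
\begin{align*}
\Lie_a\pi(b)&=0,\\
\Lie_a\pi(\theta b)&=(-1)^{|a|}w(a)\,\pi(ab),\\
\Lie_{\theta a}\pi(b)&=(w(a)+w(b)+1)\,\pi(ab),\\
\Lie_{\theta a}\pi(\theta b)&=(-1)^{|a|}(w(b)+1)\,\pi(\theta ab).
\end{align*}
\item The brackets with values in $HH^0(A)$ are given by $HH^1(A)=HH^0(A)\theta$ and $\{z\theta,c\}=w(c)zc$ for central $z,c$. On $HH_0(A)$, the operators $B$ and $\Lie_a$ vanish, and $\iota_a$ is multiplication by the component of $a$ in $HH^0(A)(0)=\mathbb C$.
\end{enumerate}
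\end{theorem}

We now pass to bases. Put $c^{(s)}=u^sc$, and
\[
c_t=\pi(u^{-t}c)\ \text{ for }c=z_k,\omega_k,\theta_k,\qquad
c_t=\pi(u^{-t-1}c)\ \text{ for }c=f_k,h_k,\zeta_k,\psi_k,\ve_k.
\]
The same notation is used for linear combinations within a family. The maps $\alpha^{\pm1}$, $\beta^{\pm1}$ are applied in $\Hs$, before $\pi$. The homology bases of \cite{Eu3} are obtained through a duality that turns contraction into cup product. By the uniqueness in (2), they agree with ours up to a common scalar, which affects no formula. The degrees and weights are as follows.
\begin{equation}\label{weights}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
c&w(c^{(s)})&\text{homological degree of }c_t&w(c_t)\\\hline
z_k,\ \theta_k&\frac k2-sh&6t+2,\ 6t+1&1+\frac k2+th\\
f_k,\ h_k&-1-sh&6t+6,\ 6t+5&(t+1)h\\
\zeta_k,\ \psi_k&-2-\frac k2-sh&6t+4,\ 6t+3&(t+1)h-1-\frac k2\\
\ve_k&-1-\frac h2-sh&6t+3&(t+\frac12)h\\
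\omega_k&\frac h2-1-sh&6t+2&(t+\frac12)h
\end{array}
\end{equation}

\begin{corollary}\label{tables}
The contraction, the bracket and the Lie derivative are given by Tables \ref{T1}, \ref{T2} and \ref{T3}. The Connes differential kills $z_{k,t}$, $\ve_{k,t}$, $\zeta_{k,t}$ and $f_{k,t}$, and
\begin{align*}
B\theta_{k,t}&=(1+\tfrac k2+th)z_{k,t},&
B\omega_{k,t}&=(t+\tfrac12)h\,\beta^{-1}(\omega_{k,t}),\\
B\psi_{k,t}&=((t+1)h-1-\tfrac k2)\zeta_{k,t},&
Bh_{k,t}&=(t+1)h\,\alpha^{-1}(h_{k,t}).
\end{align*}
\end{corollary}

In the tables, $\lambda=w(a)$ and $\mu=w(b)$ are the weights of the row and the column, read from (\ref{weights}). We write $r=t-s$ and $j=s+t$. A term in negative degree is zero.

\begin{remark}\label{errata}
The entries marked $\dagger$ differ from those printed in \cite{Eu3}. All others, and the formulas for $B$, agree. Eleven of the differences are misprints: a wrong index, symbol or factor, or an entry in the wrong column. The other four involve the classes $\omega_k$. The sign of $\Lie_\omega\theta$ is reversed there, and $\{\omega,\theta\}$, $\{\omega,\omega\}$ and $\Lie_\omega\omega$ are listed as zero. They need not vanish. For instance, the definition of the bracket gives $[\theta,\omega_k]=\theta(\omega_k)=(\frac h2-1)\omega_k$.
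\end{remark}

\begin{landscape}
\begin{table}
\renewcommand{\arraystretch}{1.5}
\resizebox{\linewidth}{!}{$
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
a\backslash b&\theta_{l,t}&\omega_{l,t}&z_{l,t}&\psi_{l,t}&\ve_{l,t}&\zeta_{l,t}&h_{l,t}&f_{l,t}\\\hline\hline
z_k^{(s)}&(z_k\theta_l)_r&\delta_{k0}\omega_{l,r}&(z_kz_l)_r&(z_k\psi_l)_r&\delta_{k0}\ve_{l,r}&(z_k\zeta_l)_r&\delta_{k0}h_{l,r}&\delta_{k0}f_{l,r}\\\hline
\omega_k^{(s)}&0&0&\delta_{l0}\omega_{k,r}&0&\delta_{kl}\psi_{0,r}&0&0&0\\\hline
\theta_k^{(s)}&0&0&(z_l\theta_k)_r&0\dg&\delta_{k0}\beta(\ve_{l,r})&(z_k\psi_l)_r\dg&0&\delta_{k0}\alpha(f_{l,r})\dg\\\hline
f_k^{(s)}&\delta_{l0}\alpha(f_{k,r-1})&0&\delta_{l0}f_{k,r-1}&\delta_{lq}(k+1)\theta_{q,r}\dg&0&\delta_{lq}(k+1)z_{q,r}&\delta_{kl}\psi_{0,r}&(M_\alpha)_{kl}\zeta_{0,r}\\\hline
h_k^{(s)}&0&0&\delta_{l0}h_{k,r-1}&0&0&\delta_{kp}\delta_{lq}\theta_{q,r}&0&\delta_{kl}\psi_{0,r}\\\hline
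\zeta_k^{(s)}&(z_l\psi_k)_{r-1}&0&(z_l\zeta_k)_{r-1}&\delta_{kq}\delta_{lq}\alpha(f_{p,r-1})&0&\delta_{kq}\delta_{lq}f_{p,r-1}&\delta_{kq}\delta_{lp}\theta_{q,r}&\delta_{kq}(l+1)z_{q,r}\\\hline
\ve_k^{(s)}&-\delta_{l0}\beta(\ve_{k,r-1})\dg&\delta_{kl}\psi_{0,r-1}&\delta_{l0}\ve_{k,r-1}&0&-(M_\beta)_{kl}\zeta_{0,r-1}&0&0&0\\\hline
\psi_k^{(s)}&0&0&(z_l\psi_k)_{r-1}\dg&0&0&\delta_{kq}\delta_{lq}\alpha(f_{p,r-1})\dg&0&\delta_{kq}(l+1)\theta_{q,r}\\\hline
\end{array}$}
\caption{The contraction $\iota_ab$}\label{T1}
\end{table}

\begin{table}
\renewcommand{\arraystretch}{1.5}
\resizebox{\linewidth}{!}{$
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
a\backslash b&z_l^{(t)}&\omega_l^{(t)}&\theta_l^{(t)}&f_l^{(t)}&h_l^{(t)}&\zeta_l^{(t)}&\ve_l^{(t)}&\psi_l^{(t)}\\\hline\hline
z_k^{(s)}&0&\lambda\delta_{k0}\beta^{-1}(\omega_l^{(j)})&\lambda(z_kz_l)^{(j)}&0&\lambda\delta_{k0}\alpha^{-1}(h_l^{(j)})&0&0&\lambda(z_k\zeta_l)^{(j)}\\\hline
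\omega_k^{(s)}&&(\lambda-\mu)(M_\beta^{-1})_{kl}\psi_0^{(j-1)}\dg&(\lambda-\mu)\delta_{l0}\omega_k^{(j)}\dg&0&0&0&\mu\delta_{kl}\zeta_0^{(j)}&0\\\hline
\theta_k^{(s)}&&&(\mu-\lambda)(z_k\theta_l)^{(j)}&\mu\delta_{k0}f_l^{(j)}&(\mu-\lambda)\delta_{k0}h_l^{(j)}&\mu(z_k\zeta_l)^{(j)}&\mu\delta_{k0}\ve_l^{(j)}&(\mu-\lambda)(z_k\psi_l)^{(j)}\\\hline
f_k^{(s)}&&&&0&\lambda\delta_{kl}\zeta_0^{(j)}&0&0&\lambda\delta_{lq}(k+1)z_q^{(j+1)}\\\hline
h_k^{(s)}&&&&&(\mu-\lambda)(M_\alpha^{-1})_{kl}\psi_0^{(j)}&\mu\delta_{kp}\delta_{lq}z_q^{(j+1)}&0&(\mu-\lambda)\delta_{kp}\delta_{lq}\theta_q^{(j+1)}\\\hline
\zeta_k^{(s)}&&&&&&0&0&\lambda\delta_{kq}\delta_{lq}f_p^{(j+1)}\\\hline
\ve_k^{(s)}&&&&&&&0&0\\\hline
\psi_k^{(s)}&&&&&&&&(\mu-\lambda)\delta_{kq}\delta_{lq}\alpha(f_p^{(j+1)})\\\hline
\end{array}$}
\caption{The bracket $\{a,b\}$}\label{T2}
\end{table}

\begin{table}
\renewcommand{\arraystretch}{1.5}
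\resizebox{\linewidth}{!}{$
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
a\backslash b&\theta_{l,t}&\omega_{l,t}&z_{l,t}&\psi_{l,t}&\ve_{l,t}&\zeta_{l,t}&h_{l,t}&f_{l,t}\\\hline\hline
\theta_k^{(s)}&\mu(z_k\theta_l)_r&\mu\delta_{k0}\omega_{l,r}&(\lambda+\mu)(z_kz_l)_r&\mu(z_k\psi_l)_r&(\lambda+\mu)\delta_{k0}\ve_{l,r}&(\lambda+\mu)(z_k\zeta_l)_r&\mu\delta_{k0}h_{l,r}&(\lambda+\mu)\delta_{k0}f_{l,r}\\\hline
f_k^{(s)}&\lambda\delta_{l0}f_{k,r-1}&0&0&\lambda\delta_{lq}(k+1)z_{q,r}\dg&0&0&\lambda\delta_{kl}\zeta_{0,r}&0\\\hline
h_k^{(s)}&\mu\delta_{l0}h_{k,r-1}&0&(\lambda+\mu)\delta_{l0}\alpha^{-1}(h_{k,r-1})&\mu\delta_{kp}\delta_{lq}\theta_{q,r}&0&(\lambda+\mu)\delta_{kp}\delta_{lq}z_{q,r}&\mu(M_\alpha^{-1})_{kl}\psi_{0,r}&(\lambda+\mu)\delta_{kl}\zeta_{0,r}\\\hline
\zeta_k^{(s)}&\lambda(z_l\zeta_k)_{r-1}&0&0&\lambda\delta_{kq}\delta_{lq}f_{p,r-1}&0&0&\lambda\delta_{kq}\delta_{lp}z_{q,r}&0\\\hline
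\ve_k^{(s)}&-\lambda\delta_{l0}\ve_{k,r-1}&\lambda\delta_{kl}\zeta_{0,r-1}&0&0&0&0&0&0\\\hline
\psi_k^{(s)}&\mu(z_l\psi_k)_{r-1}&0&(\lambda+\mu)(z_l\zeta_k)_{r-1}&\mu\delta_{kq}\delta_{lq}\alpha(f_{p,r-1})&0&(\lambda+\mu)\delta_{kq}\delta_{lq}f_{p,r-1}&\mu\delta_{kq}\delta_{lp}\theta_{q,r}\dg&(\lambda+\mu)\delta_{kq}(l+1)z_{q,r}\\\hline
z_k^{(s)}&\lambda(z_kz_l)_r\dg&\lambda\delta_{k0}\beta^{-1}(\omega_{l,r})&0&\lambda(z_k\zeta_l)_r&0&0&\lambda\delta_{k0}\alpha^{-1}(h_{l,r})\dg&0\\\hline
\omega_k^{(s)}&-\mu\delta_{l0}\omega_{k,r}\dg&-\mu(M_\beta^{-1})_{kl}\psi_{0,r}\dg&(\lambda+\mu)\delta_{l0}\beta^{-1}(\omega_{k,r})&0&(\lambda+\mu)\delta_{kl}\zeta_{0,r}&0&0&0\\\hline
\end{array}$}
\caption{The Lie derivative $\Lie_ab$}\label{T3}
\end{table}
\end{landscape}

\section{Duality and computation of the calculus}

\begin{lemma}\label{duality}
Let $m\geq0$ and $n=6m+2$. There is a class $x_m\in HH_n(A)(2mh+2)$ such that
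\[
HH^i(A)\to HH_{n-i}(A),\qquad a\mapsto\iota_ax_m,
\]
is surjective for $0\le i<n$ and injective for $0<i\le n$.
\end{lemma}

\begin{proof}
Put $P_i^\vee=\Hom_{A^e}(P_i,A^e)$, so that $\Hom_{A^e}(P_i,M)=P_i^\vee\otimes_{A^e}M$ for every bimodule $M$. Since $A^e$ is self-injective, the complex
\begin{equation}\label{dual}
P_0^\vee\to P_1^\vee\to\dots\to P_n^\vee
\end{equation}
is exact at its inner terms.

We find the cokernel of its last map. A bimodule map $P_1\to M$ is a family of elements $y_a\in e_iMe_j$, one for each arrow $a\in e_iVe_j$. By (\ref{d2}), composing it with $d_2$ gives
\[
\sum_{a\in\bar Q}\epsilon_a(ay_{a^*}-y_{a^*}a)\in\bigoplus_ie_iMe_i=M/[R,M].
\]
The arrows and $R$ generate $A$, so the quotient by all such elements is $M/[A,M]=A\otimes_{A^e}M$. Take $M=A^e$ and use that $d_n$ is $d_2$ shifted by $2mh$. We see that the cokernel is $A[-2mh-2]$.

Thus (\ref{dual}) extends on the left to a projective resolution $F_\bullet$ of $A[-2mh-2]$, with $F_{n-i}=P_i^\vee$ for $0\le i\le n$. The identity maps in these degrees form a map of complexes $\Hom_{A^e}(P_\bullet,M)\to F_{n-\bullet}\otimes_{A^e}M$, natural in $M$. It induces maps
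\[
\phi^i:HH^i(A,M)\to HH_{n-i}(A,M)
\]
that commute with connecting homomorphisms. They are surjective for $0\le i<n$ and injective for $0<i\le n$, because the two complexes coincide in degrees $0,\dots,n$.

Let $x_m=\phi^0(1)$ for $M=A$. Contraction with $x_m$ is defined for cochains with values in any $M$. It gives a second natural family $HH^i(A,M)\to HH_{n-i}(A,M)$, which commutes with connecting homomorphisms up to sign. The two families agree for $i=0$, since each element of $HH^0(A,M)$ is the image of $1$ under a bimodule map $A\to M$. If $M$ is embedded in an injective $I$, the connecting map $HH^i(A,I/M)\to HH^{i+1}(A,M)$ is onto. By induction on $i$, the two families agree up to sign.
\end{proof}

We now prove Theorem \ref{main}.

\subsection{The contraction map}
By Lemma \ref{duality}, the space $HH_{6m+2}(A)(2mh+2)$ is spanned by $x_m$, and $\iota_ux_{m+1}$ is a nonzero element of it. Rescale the $x_m$ successively so that $\iota_ux_{m+1}=x_m$. Then
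\[
\pi(u^{-m}a)=\iota_ax_m\qquad(a\in HH^\bullet(A))
\]
is a well-defined map of $HH^\bullet(A)$-modules. The lemma, for large $m$, shows that it is bijective on $\Hs^i$ for $i\leq1$ and injective on $\Hs^2$. Any map as in (2) is determined by the images of the $u^{-m}$, and these were just seen to be unique up to a common scalar. This proves (2).

\subsection{The Connes differential}
Let $b\in N$ have internal degree $d$. If $|b|>2$, then $\pi(b)=0$. Otherwise $B\pi(b)$ lies in $\pi(\Hs^{|b|-1}(d))$, which is zero by (\ref{two}). So $B\pi(b)=0$, and (\ref{euler}) gives
\[
B\pi(\theta b)=(w(b)+1)\pi(b).
\]
This is (3).

For large $d$, the map $\pi$ identifies $\Hs(d)$ with $HH_\bullet(A)(d+2)$. By (\ref{two}) and (\ref{euler}), $B\iota_\theta$ on $\pi(N(d))$ and $\iota_\theta B$ on $\pi(N'(d))$ are both multiplication by $\frac d2+1\neq0$. Hence $\theta:N(d)\to N'(d)$ is bijective. Multiplying by powers of $u$ extends this to all $d$.

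We can therefore define operators $\Delta_m$ on $\Hs$ by
\begin{equation}\label{Delta}
\Delta_m(b)=0,\qquad\Delta_m(\theta b)=(w(b)+1+mh)\,b\qquad(b\in N).
\end{equation}
Since $w(u^{-m})=mh$, part (3) says that
\begin{equation}\label{transport}
B\pi(u^{-m}c)=\pi(u^{-m}\Delta_mc)\qquad(c\in\Hs).
\end{equation}

\subsection{The Gerstenhaber bracket}
Let $a,b\in HH^\bullet(A)$, and apply (\ref{bracket}) to $x_m=\pi(u^{-m})$. Using (\ref{cartan}), $Bx_m=0$ and graded commutativity, we get
\[
\iota_{[a,b]}x_m=\iota_aB\iota_bx_m-(-1)^{|a|}B\iota_{ab}x_m+(-1)^{|a||b|+|a|+|b|}\iota_bB\iota_ax_m.
\]
For large $m$, both sides lie in a degree where $\pi$ is bijective. By (\ref{transport}), we obtain the BV identity in $\Hs$:
\begin{equation}\label{BV}
\{a,b\}=\Delta_m(ab)-\Delta_m(a)\,b-(-1)^{|a|}a\,\Delta_m(b).
\end{equation}
The right side is an affine function of $m$, so (\ref{BV}) holds for every $m$.

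Now let $a,b\in N$. We claim that $ab\in N$. After multiplying by powers of $u$, we may assume that $a,b\in HH^\bullet(A)$. Write $ab=c+\theta c'$ with $c,c'\in N$. Then (\ref{BV}) reads
\[
\{a,b\}=(w(a)+w(b)+1+mh)\,c'.
\]
The left side does not depend on $m$, so $c'=0$. This proves the claim and completes (1). It also gives $\{a,b\}=0$.

Since $ab\in N$ and $\theta^2=0$, the other three cases of (4) follow from (\ref{BV}) and (\ref{Delta}) with $m=0$:
\begin{align*}
\{\theta a,b\}&=(w(a)+w(b)+1)ab-(w(a)+1)ab,\\
\{a,\theta b\}&=(-1)^{|a|}(w(a)+w(b)+1)ab-(-1)^{|a|}(w(b)+1)ab,\\
\{\theta a,\theta b\}&=-(w(a)+1)a\theta b+(-1)^{|a|}(w(b)+1)\theta ab.
\end{align*}

\subsection{The Lie derivative}
By (\ref{cartan}) and (\ref{transport}), for $a\in HH^\bullet(A)$ and $c\in\Hs$,
\[
\Lie_a\pi(c)=\pi\big(\Delta_0(ac)-(-1)^{|a|}a\,\Delta_0c\big).
\]
Taking each of $a$ and $c$ in $N$ or in $\theta N$ and inserting (\ref{Delta}) gives the four formulas of (5).

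It remains to check (6). By (1), $HH^1(A)=\theta\Hs^0=HH^0(A)\theta$. The bracket of a derivation with a central element is its value on that element, so $\{z\theta,c\}=w(c)zc$. The space $HH_0(A)=R$ lies in internal degree $0$, while $HH_1(A)=\pi(\Hs^1)$ lies in internal degrees $\geq2$. So $B$ vanishes on $HH_0(A)$, and by (\ref{cartan}) so does every $\Lie_a$. Only the constants act nontrivially on $R$ by contraction, again for reasons of degree. Theorem \ref{main} is proved.\qed

\subsection{The tables}
To obtain Corollary \ref{tables}, note that $z_k,f_k,\zeta_k,\ve_k$ lie in $N$, and that
\[
\theta_k=\theta z_k,\qquad h_k=\theta\,\alpha^{-1}(h_k),\qquad\psi_k=\theta\zeta_k,\qquad\omega_k=\theta\,\beta^{-1}(\omega_k).
\]
By (1), we may cancel $\theta$ in the last line of (\ref{products}):
\[
f_k\,\alpha^{-1}(h_l)=\beta^{-1}(\omega_k)\,\ve_l=\delta_{kl}\zeta_0,\qquad
\alpha^{-1}(h_k)\,\zeta_l=\delta_{kp}\delta_{lq}uz_q.
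\]
Comparing with the second line of (\ref{products}) gives
\[
\alpha^{-1}(h_k)\,\alpha^{-1}(h_l)=(M_\alpha^{-1})_{kl}\zeta_0,\qquad
\beta^{-1}(\omega_k)\,\beta^{-1}(\omega_l)=(M_\beta^{-1})_{kl}u^{-1}\zeta_0.
\]
Table \ref{T1} is now (2), Table \ref{T2} is (4) and (6), and Table \ref{T3} is (5), with these products and those of (\ref{products}) inserted. Here $w(\pi(b))=w(b)+1$, and the sign $(-1)^{|a|}$ is negative exactly in the rows of $\ve$ and $\omega$. The formulas for $B$ are (3) with the weights (\ref{weights}).\qed

\end{document}
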